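# The membrane limit in non-Euclidean elasticity without growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous derivations of membrane theories assume that, at large stretches, the elastic energy density is bounded from above and from below by the same power. Many constitutive laws for rubber and soft tissue violate this assumption. We derive the membrane limit of a thin Riemannian body with no upper bound on the energy density. The density is frame-indifferent and grows at least quadratically. It may grow arbitrarily fast, at unrelated rates in length and in area, and it may impose orientation preservation, incompressibility and finite extensibility. The result covers isotropic and orthotropic bodies with an arbitrary metric, and flat plates with arbitrary anisotropy. The limit density is the quasiconvex envelope of the reduced density, and the quadratic lower bound cannot be replaced by a smaller power. The main step is a proof that two-dimensional membrane energies have no Lavrentiev gap.

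**Keywords:** Riemannian manifolds · Membranes · Gamma-convergence · Non-standard growth · Lavrentiev phenomenon

## 1 Introduction

Thin sheets of living tissue or swelling gel are usually pre-stressed, and they stiffen sharply when stretched. Pre-stress is modeled by viewing the body as a Riemannian manifold $(\mathcal M,\mathfrak g)$, whose configurations are maps into Euclidean space $(\mathbb R^3,\mathfrak e)$. Stiffening is modeled by the energy density $W$. Common choices involve unrelated powers of the length and area stretches [Ogd72], exponentials [HGO00], or a maximal stretch beyond which the energy is infinite [Gen96].

The membrane limit describes such a sheet when its thickness $h$ tends to zero and its strains remain of order one. It was derived by Le Dret and Raoult [LR95, LR96] for Euclidean bodies, and by Kupferman and Maor [KM14] for Riemannian bodies, under the assumption
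$$\alpha|q|^p-\beta\le W(q)\le C(1+|q|^p). \tag{1.1}$$
Later work allowed $W$ to be singular under compression. See Ben Belgacem [BB97] and Anza Hafsa and Mandallena [AM08] for the constraint $\det q>0$, and Trabelsi [Tra06] and Conti and Dolzmann [CD06] for $\det q=1$. Determinant constraints have recently been combined with fracture [MR26] and with Young measures [NPP26]. In the published derivations known to us, (1.1) is kept for admissible $q$ whose determinant is bounded away from zero.

Removing the upper bound runs into two basic problems of the vectorial calculus of variations. Without it, quasiconvexity is not known to imply lower-semicontinuity, and maps of finite energy are not known to be approximable in energy by smooth maps; see [Bal02]. There are positive results when the upper and lower exponents are close [FM97], and when the density is convex or comparable to a convex function [AM11, DG16, KRS25]. They do not apply when the energy grows much faster in area than in length. Cut-offs and mollification create area, and the energy of this area is uncontrolled.

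In this work we remove the upper bound altogether. Let $\Omega_h$ be the tubular neighborhoods of a surface $\mathcal S\subset\mathcal M$. Under the assumptions of Section 2, we prove that
$$I_h(f)=\frac1{|\Omega_h|}\int_{\Omega_h}W(df)\qquad\text{$\Gamma$-converges to}\qquad I(F)=\frac1{|\mathcal S|}\int_{\mathcal S}QW_0(dF).$$
Here $W_0$ is obtained by minimizing over the normal derivative, and $QW_0$ is its quasiconvex envelope. Along the way we solve both of the above problems for two-dimensional membrane energies.

The framework is that of [KM14]. Our starting point is the observation, made there for Riemannian bodies, that a frame-indifferent membrane energy sees only the pullback metric. It is in fact a nondecreasing function of this metric, a property that goes back to Pipkin [Pip86]. We therefore replace the usual cut-offs by operations that shorten the pullback metric, and these cost no energy however fast $W$ grows. The main one is a contraction of space that annihilates a small amount of area (Lemma 3.4).

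Several ingredients have precedents. Lipschitz maps that collapse small planar sets were constructed by Preiss; see [ACP05]. We need Lipschitz constant one, and obtain it from the computation behind the mass transport proof of the isoperimetric inequality. Lipschitz maps of rank at most one factor through trees [WY14], a fact used by Goldstein and Hajłasz [GH23] to smooth them, and Lemma 3.5 is a Sobolev version of their idea. The use of the Nash–Kuiper theorem for recovery sequences follows [CD06, CM08].

## 2 Problem statement and main results

### 2.1 Thin bodies and their configurations

Let $(\mathcal M,\mathfrak g)$ be a smooth oriented Riemannian 3-manifold. Let $\mathcal S$ be a compact connected domain, with Lipschitz or empty boundary, in a smooth oriented surface in $\mathcal M$. For small $h$, the normal exponential map identifies $\mathcal S\times(-h,h)$ with a body $\Omega_h\subset\mathcal M$. We denote its two components by $\pi$ and $s$. Integrals are taken with respect to the Riemannian volumes.

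As in [KM14], configurations $f_h\in L^2(\Omega_h;\mathbb R^3)$ *converge* to $F\in L^2(\mathcal S;\mathbb R^3)$ if
$$\frac1{|\Omega_h|}\int_{\Omega_h}|f_h-F\circ\pi|^2\to0 .$$
$\Gamma$-convergence always refers to this notion.

### 2.2 The energy functional

The density $W$ is a function on $T^*\mathcal M\otimes\mathbb R^3$, defined near $\mathcal S$. We assume that near each point of $\mathcal S$ there is a smooth oriented orthonormal frame $E=(E_1,E_2,E_3)$ with $E_3=\nabla s$, in which $W(q)=\mathcal W(z,q\circ E_z)$ and the following hold.

**(W1) Frame-indifference.** $\mathcal W(z,Rq)=\mathcal W(z,q)$ for $R\in\mathrm{SO}(3)$.

**(W2) Coercivity.** $\mathcal W(z,q)\ge1+\alpha|q|^2$ with $\alpha>0$. The additive constant is only a normalization.

**(W3) Continuity and constraints.** $\mathcal W$ is finite and continuous for $q$ in a nonempty set $\{q\in\mathcal G: q^Tq\in\mathcal K\}$, and is $+\infty$ elsewhere. The set $\mathcal G$ is $\mathbb R^{3\times3}$, $\{\det q>0\}$ or $\{\det q=1\}$. The set $\mathcal K$ is convex and relatively open in the positive semidefinite matrices, and $0\le C'\le C\in\mathcal K$ implies $C'\in\mathcal K$.

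**(W4) Uniformity.** $\mathcal W(z',q)\le(1+\omega(\operatorname{dist}(z,z')))\,\mathcal W(z,q)$ for a modulus of continuity $\omega$.

**(W5) Symmetry or flatness.** Either $\mathcal W(z,q\operatorname{diag}(1,-1,-1))=\mathcal W(z,q)$, or $E$ is a coordinate frame.

Condition (W4) holds for every homogeneous material. Condition (W5) holds in any metric for isotropic materials, and for orthotropic materials with one axis normal to the layers. For flat plates it allows any anisotropy. The set $\mathcal K$ models finite extensibility: for Gent's law it is $\{\operatorname{tr}C<\text{const}\}$. It may also be the whole cone.

We set $I_h(f)=|\Omega_h|^{-1}\int_{\Omega_h}W(df)$ for $f\in W^{1,2}(\Omega_h;\mathbb R^3)$, and $I_h(f)=\infty$ otherwise.

### 2.3 Main results

For a linear map $\xi:\ker d_zs\to\mathbb R^3$ let
$$W_0(\xi)=\inf\{W(q): q|_{\ker ds}=\xi\}.$$
On each fiber, let $QW_0$ be the supremum of all lower-semicontinuous, rank-one convex, quasiconvex functions with values in $[0,\infty]$ that lie below $W_0$. Quasiconvexity is tested with smooth compactly supported maps. If $\mathcal K$ is the whole cone, then $QW_0$ is finite by Proposition 3.1, and it is the usual quasiconvex envelope.

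**Theorem 2.1.** *Assume (W1)–(W5). As $h\to0$, the functionals $I_h$ $\Gamma$-converge to*
$$I(F)=\begin{cases}\dfrac1{|\mathcal S|}\displaystyle\int_{\mathcal S}QW_0(dF)&F\in W^{1,2}(\mathcal S;\mathbb R^3),\\ \infty&\text{otherwise.}\end{cases}$$

**Corollary 2.1.** *Let $\ell\in L^2(\mathcal S;\mathbb R^3)$. Suppose that $f_h$ minimizes $I_h(f)-|\Omega_h|^{-1}\int(\ell\circ\pi)\cdot f$ among configurations of zero mean, up to an error $o(1)$. Then $(f_h)$ is relatively compact, and its limit points minimize $I(F)-|\mathcal S|^{-1}\int\ell\cdot F$ among maps of zero mean. The infima converge to this minimum.*

The theorem rests on an approximation result, valid in every target dimension $d\ge2$. For linear maps $\xi,\eta:T_x\mathcal S\to\mathbb R^d$, write $\xi\preceq\eta$ if $|\xi v|\le|\eta v|$ for all $v$. A *membrane density* is a Borel function $V:T^*\mathcal S\otimes\mathbb R^d\to[1,\infty]$ with the following properties.

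**(V1)** $V$ is *monotone*: $\xi\preceq\eta$ implies $V(\xi)\le V(\eta)$.

**(V2)** $V$ is bounded near the zero section. For each $e\in\mathbb R^d$, the function $a\mapsto V(e\otimes a)$ is convex and lower-semicontinuous on every $T_x^*\mathcal S$.

**(V3)** In the charts of some finite atlas, for every $t\in(0,1)$ there is $\delta>0$ such that $V(y,t\xi)\le t^{-1}V(x,\xi)$ for all $\xi$ and $|x-y|<\delta$.

**Theorem 2.2.** *Let $V$ be a membrane density, and let $F\in W^{1,2}(\mathcal S;\mathbb R^d)$. There are smooth maps $F_k\to F$ in $W^{1,2}$ such that*
$$\limsup_{k\to\infty}\int_{\mathcal S}V(dF_k)\le\int_{\mathcal S}V(dF).$$

## 3 Preliminaries

### 3.1 Notation

For Sobolev maps, $G\preceq F$ means that $dG\preceq dF$ a.e. We use two facts repeatedly. The set $\{\xi:\xi\preceq\eta\}$ is compact and convex. If $\Psi$ is $L$-Lipschitz, then $\Psi\circ F\preceq LF$; this applies with $L=1$ to the projection onto a closed convex set.

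We write $\operatorname{Jac}\xi=(\det\xi^T\xi)^{1/2}$ and $\operatorname{Jac}F=\operatorname{Jac}dF$. A map has *property (N)* if it sends null sets to $\mathcal H^2$-null sets. Discs $D=D(x,r)$ are taken in charts, $\lambda D$ is the concentric disc of radius $\lambda r$, and $\mathbb D$ is the closed unit disc.

### 3.2 The limit density

Let $q=(\xi\,|\,r)$ with $\xi$ injective, and let $n$ be the oriented unit normal to the range of $\xi$. Up to a rotation, $q$ is determined by its *state*
$$(C,b,\rho)=(\xi^T\xi,\ \xi^Tr,\ r\cdot n),$$
and
$$q^Tq=\begin{pmatrix}C&b\\ b^T&b^TC^{-1}b+\rho^2\end{pmatrix},\qquad \det q=\rho\sqrt{\det C}.$$
In the incompressible case $\rho^2=1/\det C$, and we take $(C,b)$ as the state. In all cases the lower right entry is a convex function of the state. Hence, by (W3), *the states of finite energy form a nonempty open convex set*. By (W1), $W$ is a continuous function on this set, and $W_0(\xi)$ depends only on $\xi^T\xi$.

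Define
$$U(\xi)=\inf\{W_0(\eta):\eta^T\eta>\xi^T\xi\},\qquad \mathcal O=\{U<\infty\}.$$
The next proposition adapts standard facts on relaxation, and is proved in Appendix A.

**Proposition 3.1.**

1. *In the frame $E$, the set $\mathcal O$ is a fixed open convex neighborhood of $0$. The function $U$ is upper-semicontinuous, and $1+\alpha|\xi|^2\le QW_0\le U\le W_0$.*
2. *$QW_0$ is Borel and monotone. On each fiber it is lower-semicontinuous, rank-one convex and quasiconvex, continuous on $\mathcal O$, and infinite outside $\overline{\mathcal O}$. Moreover, $QW_0(t\xi)\uparrow QW_0(\xi)$ as $t\uparrow1$.*
3. *Let $G:\mathcal S\to\mathbb R^3$ be smooth with $dG\in\mathcal O$ everywhere, and let $\varepsilon>0$. There is a smooth $G'$ with $dG'\in\mathcal O$ everywhere, $|G'-G|<\varepsilon$, and $\int U(dG')\le\int QW_0(dG)+\varepsilon$.*

**Lemma 3.1.** *Near each point of $\mathcal S$ there are coordinates $z=(x_1,x_2,s)$ with the following property. For every $t\in(0,1)$ there is $\delta>0$ such that*
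$$QW_0(z',t\xi)\le t^{-1}QW_0(z,\xi)\qquad\text{for all }\xi\text{ and }|z-z'|<\delta. \tag{3.1}$$
*In particular, the restriction of $QW_0$ to $\mathcal S$ is a membrane density.*

*Proof.* Condition (W4) passes to the envelope. If $E$ is a coordinate frame, (3.1) then follows from monotonicity.

Otherwise, let $x_1$ be a local first integral of $E_2$ with $E_1x_1>0$, and $x_2$ a first integral of $E_1$ with $E_2x_2>0$. Then $(x_1,x_2,s)$ are coordinates, and $E_i=a_i\partial_i$ with $a_i>0$ for $i=1,2$. By (W5) and (W1), $W_0$ written in the frame is even in each of its two columns, and hence so is $QW_0$. The envelope is also convex in each column. It therefore does not increase when a column is multiplied by a number in $[0,1]$. Since $ta_i(z')\le a_i(z)$ for nearby points, (3.1) follows. Properties (V1) and (V2) are contained in Proposition 3.1. ∎

### 3.3 Shortening of maps

The first lemma combines the classical theory of monotone Sobolev functions [MM95] with a minimization among shorter maps, in the spirit of [PS19].

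**Lemma 3.2 (continuity).** *Every $F\in W^{1,2}(\mathcal S;\mathbb R^d)$ is an $L^2$-limit of maps $G\preceq F$ that are continuous on $\mathcal S$, differentiable a.e., and have property (N).*

*Proof.* Extend $F$ to a compact connected surface $\mathcal S'$ containing $\mathcal S$ in its interior. Cover $\mathcal S$ by finitely many discs $D_j\subset\mathcal S'$ of diameter less than $\varepsilon$, such that $F$ is absolutely continuous on each $\partial D_j$. Let $\Sigma=\bigcup\partial D_j$. The set
$$\{G\in W^{1,2}(\mathcal S';\mathbb R^d): G\preceq F,\ G=F\text{ on }\Sigma\}$$
is closed and convex, so it contains a unique minimizer $G$ of the Dirichlet energy. The Poincaré inequality on the sets $D_j\setminus\bigcup_{i<j}D_i$ gives $\|G-F\|_{L^2(\mathcal S)}\le C\varepsilon\|dF\|_{L^2}$.

Fix an interior point $x$ of $\mathcal S'$. For a.e. small $r$, the map $G$ is absolutely continuous on $\partial D(x,r)$ and agrees with $F$ where this circle meets $\Sigma$. Let $K$ be the closed convex hull of
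$$G(\partial D(x,r))\cup F(\Sigma\cap D(x,r)).$$
Composing $G$ inside the disc with the projection onto $K$ gives a competitor of no larger energy. By uniqueness, $G\in K$ a.e. in the disc.

Every interval $(r,2r)$ contains such a radius for which the squared oscillation of $G$ on the circle is at most $C\int_{D(x,2r)}|dG|^2$. For small $r$, the set $\Sigma\cap D(x,r)$ is empty or consists of arcs through $x$, along which $F$ is continuous. Thus $\operatorname{diam}K$ can be made arbitrarily small, and $G$ is continuous. Moreover,
$$\big(\operatorname{diam}G(D)\big)^2\le C\int_{2D}|dG|^2\qquad\text{if }2D\cap\Sigma=\emptyset. \tag{3.2}$$

By (3.2) and Stepanov's theorem, $G$ is differentiable a.e. A null set disjoint from $\Sigma$ lies in an open set $O$, also disjoint from $\Sigma$, with $\int_O|dG|^2$ arbitrarily small. Summing (3.2) over a Whitney cover of $O$ shows that its image is $\mathcal H^2$-null. Finally, $G(\Sigma)$ has finite length. ∎

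The second lemma joins two maps without averaging their differentials.

**Lemma 3.3 (gluing).** *Let $A:\mathbb R^2\to\mathbb R^d$ be linear and injective, and let $t,\kappa\in(0,1)$. There is $\omega>0$ with the following property. Suppose that $F_{\rm in},F_{\rm out}\in W^{1,2}(\mathbb D;\mathbb R^d)$ are continuous and within $\omega$ of $A$. Then there is a continuous $G\in W^{1,2}(\mathbb D;\mathbb R^d)$ such that:*

1. *$G=F_{\rm in}$ on $(1-\kappa)\mathbb D$, $G=F_{\rm out}$ near $\partial\mathbb D$, and $|G-A|\le1$;*
2. *at a.e. point, $t\,dG\preceq\Xi$ for some $\Xi\in\{dF_{\rm in},dF_{\rm out},A\}$.*

*If both maps are Lipschitz, or both have property (N), then the same holds for $G$.*

*Proof.* Let $\gamma$ be the circle of radius $1-\kappa/2$, and let $c:\mathbb R\to A(\gamma)$ parametrize the ellipse $A(\gamma)$ by arclength. In tubular coordinates $(\theta,w)$ about this ellipse, set
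$$\Psi(\theta,w)=\big(\theta,\ \psi(|w|)\,w/|w|\big).$$
Here $\psi=0$ on $[0,\rho_0]$, $\psi(\rho_1)=\rho_1$, and $\psi$ is affine in between. Extend $\Psi$ by the identity beyond distance $\rho_1$. If $\rho_1$ and $\rho_0/\rho_1$ are small, then $\Psi$ is $t^{-1/2}$-Lipschitz. We also require the $2\rho_1$-neighborhood of the ellipse to miss $A((1-\kappa)\mathbb D)$ and $A(\partial\mathbb D)$.

Choose $l>0$ so that $A$ maps $N=\{\operatorname{dist}(\cdot,\gamma)\le l\}$ to within $\rho_0/2$ of the ellipse. For small $\omega$ we can write, on $N$,
$$\Psi\circ A=c(\theta),\qquad\Psi\circ F_{\rm in}=c(\theta+\theta_{\rm in}),\qquad\Psi\circ F_{\rm out}=c(\theta+\theta_{\rm out}).$$
The function $\theta$ is smooth and defined modulo the length of the ellipse. The functions $\theta_{\rm in},\theta_{\rm out}$ are real-valued, of class $W^{1,2}$, and bounded by $C\omega$.

Let $m=C\omega\operatorname{dist}(\cdot,\gamma)/l$. On the inner half of $N$ define
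$$G=c\big(\theta+\max\{-m,\min\{\theta_{\rm in},m\}\}\big),$$
and use $\theta_{\rm out}$ on the outer half. Put $G=\Psi\circ F_{\rm in}$ on the disc enclosed by $N$, and $G=\Psi\circ F_{\rm out}$ beyond $N$. These definitions agree on $\gamma$ and on $\partial N$.

At a.e. point, $dG$ is one of $d(\Psi\circ F_{\rm in})$, $d(\Psi\circ F_{\rm out})$ and $c'\otimes(d\theta\pm dm)$. We have $|d\theta(v)|\le t^{-1/2}|Av|$ and $|dm|\le C\omega/l$. Since $A$ is injective, part 2 follows for small $\omega$. The remaining assertions are immediate from the formulas. ∎

The third lemma is the central one.

**Lemma 3.4 (removal of area).** *Let $F\in W^{1,2}(\mathcal S;\mathbb R^d)$ and let $B\subset\mathcal S$ be measurable. There is a $1$-Lipschitz map $\Phi:\mathbb R^d\to\mathbb R^d$ such that*
$$\operatorname{Jac}(\Phi\circ F)=0\ \text{ a.e. on }B,\qquad \sup|\Phi-\operatorname{Id}|\le3d^2\Big(\int_B\operatorname{Jac}F\Big)^{1/2}.$$

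*Proof.* Among all $1$-Lipschitz maps, minimize
$$\sup|\Phi-\operatorname{Id}|+3d^2\sqrt{\mathcal A(\Phi)},\qquad\text{where }\ \mathcal A(\Phi)=\int_B\operatorname{Jac}(\Phi\circ F). \tag{3.3}$$
A minimizing sequence has a subsequence that converges locally uniformly, and the compositions with $F$ then converge weakly in $W^{1,2}$. The integrand $1_B\operatorname{Jac}$ is Carathéodory, nonnegative, quasiconvex and of quadratic growth, so its integral is weakly lower-semicontinuous [AF84]. Hence a minimizer $\Phi$ exists. Comparison with the identity gives the displacement bound.

Suppose that $a=\mathcal A(\Phi)>0$, and let $G=\Phi\circ F$. The Jacobian of $G$ is at most the sum of the Jacobians of its projections to the $d(d-1)/2$ coordinate planes. Also, $G$ is Lipschitz on compact sets of nearly full measure. Hence there are a coordinate projection $P:\mathbb R^d\to\mathbb R^2$ and a compact set $B'\subset B$, on which $G$ is Lipschitz, such that
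$$\int_{B'}\operatorname{Jac}(PG)\ge a/d^2 .$$
By the area formula, the compact set $K=PG(B')$ has area at most $a$. Choose a bounded open set $O\supset K$ of area at most $\pi a$.

By the theorems of Brenier and McCann [Bre91, McC97], there is a convex function $u_0$ whose gradient transports Lebesgue measure on $O$ to that on the centered disc of equal area. The absolutely continuous part of its Hessian has determinant one a.e. in $O$. Taking the supremum of its tangent planes, we may assume that $u_0$ is convex and $\sqrt a$-Lipschitz on $\mathbb R^2$.

Let $u$ be a mollification of $u_0$ at a scale smaller than $\operatorname{dist}(K,\partial O)$. The function $\det^{1/2}$ is concave and nondecreasing on positive semidefinite matrices. Therefore
$$|\nabla u|\le\sqrt a,\qquad \det D^2u\ge1\text{ on }K,\qquad 0\le\tau D^2u\le\operatorname{Id}$$
for some $\tau\in(0,1]$.

Set $\Theta(y)=y-\tau P^T\nabla u(Py)$. Then $d\Theta=\operatorname{Id}-\tau M$ with $M=P^TD^2u\,P$, so $\Theta$ is $1$-Lipschitz. Let $\iota:\mathbb R^2\to\mathbb R^d$ be a linear isometry. Using $(\operatorname{Id}-\tau M)^2\le\operatorname{Id}-\tau M$, and the inequality of the means twice, we get
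$$\operatorname{Jac}(d\Theta\circ\iota)\le1-\tfrac\tau2\operatorname{tr}(\iota^TM\iota)\le1-\tau(\det D^2u)^{1/2}\,|\det P\iota|.$$
Consequently $\operatorname{Jac}(\Theta\circ G)\le\operatorname{Jac}G-\tau1_{B'}\operatorname{Jac}(PG)$ a.e., and
$$\sqrt{\mathcal A(\Theta\circ\Phi)}\le\Big(1-\frac\tau{2d^2}\Big)\sqrt a .$$
Replacing $\Phi$ by $\Theta\circ\Phi$ thus lowers the second term of (3.3) by at least $\frac32\tau\sqrt a$. It raises the first term by at most $\tau\sqrt a$. This contradicts minimality, so $a=0$. ∎

The last lemma uses three facts about compact metric spaces [HW41, Chapters VI–VII]. A space with $\mathcal H^2=0$ has topological dimension at most one. If a continuous map has totally disconnected fibers, then the dimension of its domain is at most that of its image. In a space of dimension at most one, every continuous map from a closed subset to the circle $S^1$ extends to the whole space.

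**Lemma 3.5 (maps without area).** *Let $B$ be a compact connected surface with Lipschitz or empty boundary. Let $G\in W^{1,2}(B;\mathbb R^d)$ be continuous, with $\mathcal H^2(G(B))=0$. For all $t\in(0,1)$ and $\varepsilon>0$ there is a continuous $\tilde G\in W^{1,2}$ such that $t\tilde G\preceq G$, $|\tilde G-G|<\varepsilon$, and every point has a neighborhood that $\tilde G$ maps into a line.*

*Proof.* Write $G=L\circ m$, where $m:B\to T$ collapses each component of each level set of $G$ to a point. This is the monotone–light factorization [Why42]. The space $T$ is a locally connected metric continuum, hence arcwise and locally arcwise connected. The fibers of $m$ are connected, and those of $L$ are totally disconnected. Thus $\dim T\le1$.

We first bound the first Betti number of a finite graph $Y\subset T$. Let $g:T\to S^1$ be such that $g\circ m$ lifts to $\mathbb R$. The lift is constant on the fibers of $m$, so $g$ lifts too. Hence the group of homotopy classes $[T,S^1]$ injects into $[B,S^1]$. It also maps onto $[Y,S^1]$, by the extension property. Therefore $b_1(Y)\le b_1(B)$.

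Choose a connected finite graph $Y\subset T$ with $b_1(Y)$ maximal. By attaching arcs, we may assume that it contains the image under $m$ of a prescribed finite net in $B$.

Each component of $T\setminus Y$ has exactly one boundary point. Indeed, the boundary points accessible by arcs from the component are dense in its boundary, by local arcwise connectedness. If there were two of them, an arc joining them through the component would increase $b_1(Y)$.

Let $r:T\to Y$ be the retraction that sends each component to its boundary point. A connected set $X\subset T$ either misses $Y$, in which case $r(X)$ is a point, or satisfies $r(X)\subset X$. Hence $r$ is continuous, and $G'=L\circ r\circ m$ satisfies
$$\operatorname{diam}G'(X)\le\operatorname{diam}G(X)\qquad\text{for every connected }X\subset B. \tag{3.4}$$
Applying (3.4) to segments in charts, in a countable dense set of directions, gives $G'\in W^{1,2}$ and $G'\preceq G$. Since $G'=G$ on the net, (3.4) also gives $|G'-G|<\varepsilon/2$ if the net is fine enough.

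Subdivide $Y$ into arcs $Y_j$ with $\operatorname{diam}L(Y_j)<\varepsilon/2$. Let $y_j,y_j'$ be the values of $L$ at the ends of $Y_j$. Choose a $t^{-1}$-Lipschitz map $\Pi_j:\mathbb R^d\to[y_j,y_j']$ that equals $y_j$ near $y_j$ and $y_j'$ near $y_j'$. Set $\tilde G=\Pi_j\circ G'$ on $(r\circ m)^{-1}(Y_j)$. This map is locally constant at the preimages of the vertices. Near any other point it is given by a single $\Pi_j\circ G'$. It therefore has all the required properties. ∎

## 4 Proof of the main results

### 4.1 The approximation theorem

*Proof of Theorem 2.2.* Let $J(F)=\int V(dF)$, which we may assume finite. We first construct smooth maps that converge to $F$ in $L^2$ and satisfy the energy bound. By Lemma 3.2 and (V1), we may assume that $F$ is continuous, differentiable a.e., and has property (N). Fix $t,\varepsilon\in(0,1)$.

*(a) Making $F$ affine on most of the set where it has rank two.* Let $x$ be an interior point at which $F$ is differentiable with injective differential $A$, and which is a Lebesgue point of $V(dF)$ and $|dF|^2$. Take $\kappa>0$ small, and then $D=D(x,r)$ small. After rescaling, apply Lemma 3.3 with $F_{\rm out}=F$ and with $F_{\rm in}$ the tangent affine map at $x$.

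This gives a map $F_1$ on $D$ that equals $F$ near $\partial D$ and has $dF_1=A$ on $(1-\kappa)D$. It satisfies $t\,dF_1\preceq\Xi$ for a measurable field $\Xi\in\{dF,A\}$, where $\Xi=A$ on $(1-\kappa)D$. By (V1) and (V3),
$$\int_DV(t\Xi)\le\int_{D\setminus(1-\kappa)D}V(dF)+t^{-1}|D|\,V(x,A).$$
Hence, for a suitable $\kappa=\kappa(x)$ and all small $r$,
$$\int_DV(t\Xi)\le(t^{-1}+\varepsilon)\int_DV(dF),\qquad\int_{D\setminus(1-3\kappa)D}\operatorname{Jac}F_1\le\varepsilon|D|,\qquad|F_1-F|\le\varepsilon.$$

By Vitali's theorem, there are finitely many disjoint closed discs $D_j$ of this kind, outside of which $\operatorname{Jac}F$ has integral less than $\varepsilon$. Put $F_1=F$ and $\Xi=dF$ there. Let $B$ be $\mathcal S$ with the interiors of the discs $(1-3\kappa_j)D_j$ removed. Then $F_1$ is continuous, has property (N), and
$$\int_{\mathcal S}V(t\Xi)\le(t^{-1}+\varepsilon)J(F),\qquad\int_B\operatorname{Jac}F_1\le(1+|\mathcal S|)\,\varepsilon. \tag{4.1}$$

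*(b) Removing the remaining area.* Lemma 3.4 gives $F_2=\Phi\circ F_1\preceq F_1$, with $|F_2-F_1|\le C\sqrt\varepsilon$ and $\operatorname{Jac}F_2=0$ a.e. on $B$. Since $F_2$ has property (N), the area formula gives $\mathcal H^2(F_2(B))=0$. Let $\tilde G$ be the map obtained from $F_2|_B$ by Lemma 3.5.

Choose a smooth $\chi:\mathcal S\to[0,1]$ that equals one near $\bigcup(1-3\kappa_j)D_j$ and is supported in $\bigcup(1-2\kappa_j)D_j$. Set
$$F_3=\chi F_2+(1-\chi)\tilde G.$$
On $(1-\kappa_j)D_j$ we have $dF_2\preceq A_j$, and $t\,d\tilde G\preceq A_j$ where $\tilde G$ is defined. The term $(F_2-\tilde G)\otimes d\chi$ can be made arbitrarily small, and $A_j$ is injective. We may therefore assume that $t^2dF_3\preceq A_j$ on these discs, and that $|F_3-F_2|\le\varepsilon$. Elsewhere, $t^2dF_3=t^2d\tilde G\preceq t\,dF_1\preceq\Xi$. Thus $G=t^3F_3$ satisfies
$$dG\preceq t\,\Xi\qquad\text{a.e. on }\mathcal S. \tag{4.2}$$

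*(c) Smoothing.* Let $(\chi_i)$ be a partition of unity subordinate to the atlas in (V3). Let $G^i_\delta$ be a mollification of $G$ in the $i$-th chart. It is an average of translates by vectors of length $O(\delta)$, which near $\partial\mathcal S$ we choose to point into $\mathcal S$, refining the partition if necessary. The smooth maps $G_\delta=\sum\chi_iG^i_\delta$ converge uniformly to $G$, and
$$dG_\delta=\sum\chi_i\,dG^i_\delta+e_\delta,\qquad e_\delta=\sum(G^i_\delta-G)\otimes d\chi_i\to0\ \text{ uniformly}.$$

Let $D_j'=(1-\frac32\kappa_j)D_j$. Near $D'_j$ we have $dG\preceq tA_j$ with $A_j$ injective. Hence $t^2dG_\delta\preceq tA_j=t\Xi$ on $D_j'$ for small $\delta$.

Near each point of the closure of $\mathcal S\setminus\bigcup D_j'$, the map $G$ takes values in a line. For small $\delta$, all the terms of $dG_\delta$ at such a point have their range in the direction of this line, so (V2) applies. Convexity, Jensen's inequality and (V3) give
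$$V(t^2dG_\delta)\le t\sum\chi_iV(t\,dG^i_\delta)+(1-t)V\Big(\frac{t^2e_\delta}{1-t}\Big)\le\sum\chi_i\,\big(V(dG)\big)^i_\delta+C(1-t),$$
where $C$ bounds $V$ near the zero section. By (4.1) and (4.2), $V(dG)$ is integrable, so its mollifications converge in $L^1$. Altogether,
$$\limsup_{\delta\to0}J(t^2G_\delta)\le(t^{-1}+\varepsilon)J(F)+C(1-t)|\mathcal S|.$$
The maps $t^2G_\delta$ tend uniformly to $t^5F_3$, and $|F_3-F|\le C\sqrt\varepsilon$. Letting $\varepsilon\to0$ and $t\to1$ gives the required sequence.

*(d) Strong convergence.* Apply the above to the membrane density $V+\Lambda|\xi|^2$. Since the Dirichlet energy is lower-semicontinuous, the resulting sequence satisfies
$$\limsup J(F_k)\le J(F),\qquad\limsup\int|dF_k|^2\le\int|dF|^2+J(F)/\Lambda.$$
A diagonal sequence with $\Lambda\to\infty$ converges in $W^{1,2}$. ∎

### 4.2 The membrane limit

We now prove Theorem 2.1, in three steps. Throughout, $V=QW_0$.

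**Step 1: Compactness.**

**Proposition 4.1.** *If $I_h(f_h)$ and the means of $f_h$ are bounded, then a subsequence converges to a map in $W^{1,2}(\mathcal S;\mathbb R^3)$. In particular, $I_h(f_h)\to\infty$ whenever $f_h\to F\notin W^{1,2}$.*

*Proof.* This is the rescaling argument of [LR95, KM14]. By (W2) and the Poincaré inequality, the maps $(x,\sigma)\mapsto f_h(x,h\sigma)$ are bounded in $W^{1,2}(\mathcal S\times(-1,1))$. Their $\sigma$-derivatives are $O(h)$ in $L^2$. By Rellich's theorem, a subsequence converges in $L^2$ to a $W^{1,2}$ map that is independent of $\sigma$. ∎

**Step 2: The lower bound.**

**Proposition 4.2.** *If $f_h\to F\in W^{1,2}(\mathcal S;\mathbb R^3)$, then $\liminf I_h(f_h)\ge I(F)$.*

*Proof.* Pass to a subsequence that realizes the lower limit, which we may assume finite. Let $O$ be an open set whose closure lies in the interior of $\mathcal S$ and in one of the coordinate patches of Lemma 3.1. In these coordinates $\pi(x,s)=x+O(s)$, so $u_h(x,\sigma)=f_h(x,h\sigma)$ converges to $F(x)$ in $L^2(O\times(-1,1))$. Along a subsequence, $u_h(\cdot,\sigma)\to F$ in $L^2(O)$ for a.e. $\sigma$.

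For $t<1$ and small $h$, (3.1) gives
$$W(df_h)\ge V\big((x,h\sigma),d_xu_h\big)\ge t\,V\big((x,0),t\,d_xu_h\big).$$
The volume form of $\mathfrak g$ is $1+O(h)$ times the product of $ds$ and the area form of $\mathcal S$. By Fatou's lemma and Lemma 4.1 below,
$$\liminf_{h\to0}\frac1{2h}\int_{O\times(-h,h)}W(df_h)\ge t\int_OV(t\,dF).$$
Let $t\uparrow1$, using monotone convergence. Then sum over finitely many such sets $O$ with disjoint closures, and let their union exhaust $\mathcal S$ up to a null set. ∎

**Lemma 4.1.** *If $F_k,F\in W^{1,2}(O;\mathbb R^3)$ and $F_k\to F$ in $L^2$, then $\liminf\int_OV(dF_k)\ge\int_OV(dF)$.*

*Proof.* We use the blow-up method [FM92]. We may assume that the integrals converge to a finite limit, and that the measures with densities $V(dF_k)$ converge weakly to a measure $\mu$. At a.e. point $x_0$, the measure $\mu$ has a finite density $\mu'(x_0)$, and $F$ is $L^2$-differentiable. It suffices to show that $V(dF(x_0))\le\mu'(x_0)$.

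A diagonal sequence of rescalings of $F_k$ about $x_0$ converges to $dF(x_0)$ in $L^2(\mathbb D)$, with mean energies tending to $\mu'(x_0)$. By (V3) we may freeze the base point, at the price of a factor $t$ on the maps and $t^{-1}$ on the energy. Since $V(t\xi)\uparrow V(\xi)$, it remains to prove the following for the frozen density and a linear map $A$:
$$G_k\to A\text{ in }L^2(\mathbb D)\quad\Longrightarrow\quad\liminf\int_{\mathbb D}V(dG_k)\ge|\mathbb D|\,V(A). \tag{4.3}$$
We may again assume that the integrals converge to a finite limit. Then $G_k\rightharpoonup A$ in $W^{1,2}$, and $A\in\overline{\mathcal O}$ by convexity.

Suppose first that $A=e\otimes a$ with $|e|=1$. Then $e\otimes d(e\cdot G_k)\preceq dG_k$, and (4.3) follows from (V1), (V2) and Jensen's inequality.

Suppose now that $A$ is injective. By Theorem 2.2 we may assume that the $G_k$ are smooth. Fix $t,\kappa\in(0,1)$, and let $D=(1-\kappa)\mathbb D$. Take a square grid of small mesh $\eta$. By Fubini's theorem and Fatou's lemma, we can translate it so that a subsequence of $G_k$ is bounded in $W^{1,2}$ on the grid lines, and converges to $A$ uniformly on them.

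On each square that meets $D$, compose $G_k$ with the projection onto the ball of radius $(1+|A|)\eta$ about the image under $A$ of its center. For large $k$, this does not change $G_k$ on the grid. We obtain Lipschitz maps $G_k'\preceq G_k$ on $D$, within $C\eta$ of $A$.

For small $\eta$, Lemma 3.3 applies on $D$ with $F_{\rm in}=G_k'$ and $F_{\rm out}=A$. It gives Lipschitz maps $G_k''$ that equal $A$ near $\partial D$. They satisfy $t\,dG''_k\preceq dG_k$, except on a set of area at most $2\kappa|\mathbb D|$, where $t\,dG_k''\preceq A$.

In particular, $t^2dG_k''$ lies a.e. in a compact convex subset of $\mathcal O$, where $V$ is continuous. By mollification, the quasiconvexity inequality holds for this Lipschitz test map. Hence
$$|D|\,V(t^2A)\le\int_DV(t^2dG_k'')\le\int_{\mathbb D}V(dG_k)+2\kappa|\mathbb D|\,V(tA).$$
Here $V(tA)<\infty$. Letting $k\to\infty$, then $\kappa\to0$, and then $t\uparrow1$ proves (4.3). ∎

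**Step 3: The upper bound.**

We use Gromov's form of the Nash–Kuiper theorem [Gro86, §2.4.9], [EM02, Chapter 21]. Let $C$ be a smooth metric on a surface whose tangent bundle admits a fiberwise injective map to $\mathbb R^3$. Then every smooth map $G$ into $\mathbb R^3$ with $G^\star\mathfrak e<C$ is a uniform limit of $C^1$ isometric immersions of $C$. The map $G$ need not be an immersion, and the condition on the tangent bundle holds for every oriented surface.

**Proposition 4.3.** *For every $F\in W^{1,2}(\mathcal S;\mathbb R^3)$ there are $f_h\to F$ with $\limsup I_h(f_h)\le I(F)$.*

*Proof.* Assume that $I(F)<\infty$. Theorem 2.2 provides smooth approximations of finite energy, whose differentials lie in $\overline{\mathcal O}$ everywhere. Multiplying them by factors $t_k\uparrow1$ moves the differentials into $\mathcal O$ and does not raise the energy.

Now apply part 3 of Proposition 3.1. Since the upper $\Gamma$-limit $I^+$ is lower-semicontinuous in $L^2$, it suffices to prove that
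$$|\mathcal S|\,I^+(G)\le\int_{\mathcal S}U(dG)\qquad\text{for smooth $G$ with }dG\in\mathcal O. \tag{4.4}$$

Call a smooth field $\varsigma$ of states of finite energy *admissible* if its component $C$ satisfies $C>G^\star\mathfrak e$. This condition is open and convex. By the definition of $U$, each point $x$ has a neighborhood carrying an admissible field with $W(\varsigma)\le U(dG(x))+\varepsilon$. A partition of unity gives a global admissible field $\varsigma_0$.

Apply Vitali's theorem at the Lebesgue points of $U(dG)$. It gives finitely many disjoint discs carrying such local fields, with the mean of $W(\varsigma)$ on each disc at most that of $U(dG)$ plus $2\varepsilon$. We can arrange that $W(\varsigma_0)$ has integral less than $\varepsilon$ outside these discs.

Interpolate linearly between the local fields and $\varsigma_0$ in thin annuli. The interpolating states lie in a compact set that does not depend on the width of the annuli. We thus obtain an admissible field with
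$$\int W(\varsigma)\le\int U(dG)+C\varepsilon.$$

Apply the Nash–Kuiper theorem on a neighborhood of $\mathcal S$ in the ambient surface, and smooth the result in $C^1$. This gives a smooth immersion $H$ with $|H-G|<\varepsilon$ and with $H^\star\mathfrak e$ arbitrarily close to $C$. Let $r$ be the vector field for which $q=(dH\,|\,r)$ has the state $\varsigma$, with $C$ replaced by $H^\star\mathfrak e$. Then $W(q)$ is finite and uniformly close to $W(\varsigma)$.

Set $f_h(x,s)=H(x)+\gamma(x,s)\,r(x)$. In the compressible cases take $\gamma=s$. In the incompressible case take the solution of
$$j(x,\gamma)\,\partial_s\gamma=v(x,s),\qquad\gamma(x,0)=0 .$$
Here $j$ is the Jacobian of $(x,\gamma)\mapsto H(x)+\gamma r(x)$ and $v$ is the density of the volume of $\mathfrak g$, both relative to the product volume. Since $j(x,0)=v(x,0)=1$, the solution exists for small $|s|$, and $\det df_h=1$.

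In all cases $df_h-q=O(h)$ uniformly. By (W3), $I_h(f_h)\to|\mathcal S|^{-1}\int W(q)$. Hence $|\mathcal S|\,I^+(H)\le\int U(dG)+C\varepsilon$, and (4.4) follows as $\varepsilon\to0$. ∎

Propositions 4.1–4.3 prove Theorem 2.1.

*Proof of Corollary 2.1.* The load term is continuous under convergence of configurations. Recovery sequences of maps of zero mean can be translated to have zero mean. Since $I(0)<\infty$, the infima are bounded from above. By (W2) and the Poincaré inequality, $I_h(f_h)$ is then bounded, and Proposition 4.1 gives relative compactness. Compare $f_h$ with a recovery sequence of an arbitrary competitor, and use Proposition 4.2. This shows that every limit point is a minimizer and that the infima converge. ∎

## 5 Discussion

The membrane formula of [LR95, KM14] turns out not to need an upper bound on the energy density. We comment on the role of the remaining assumptions.

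**Analytical issues.** The exponent 2 in (W2) is optimal, because of the cavitation mechanism of Ball and Murat [BM84]. Let $1<p<2$, and consider $W^{1,p}$ configurations of the flat plate over $[-1,1]^2$, with
$$W(q)=1+|q|^p+|\operatorname{cof}q|^2 .$$
Then $W_0=1+|\xi|^p+(\operatorname{Jac}\xi)^2$ is polyconvex, so the formula would assign to $F(x)=\lambda x$ an energy of at least $\lambda^4$. However, $x\mapsto x/|x|_\infty$ is in $W^{1,p}$, has rank one, and fixes the boundary of the square. Tiling the square with small copies of it gives $s$-independent configurations $f_h\to F$ with $I_h(f_h)\le1+C\lambda^p$. The formula therefore fails for large $\lambda$.

Theorem 2.2 also gives a density result. Take $V=1+|\xi|^p+(\operatorname{Jac}\xi)^r$, with any finite $p\ge2$ and $r\ge1$. Along a subsequence the differentials converge a.e., and by Fatou's lemma each term of the energy converges. Hence every $W^{1,p}$ map of a surface whose $2\times2$ minors are in $L^r$ is a $W^{1,p}$-limit of smooth maps whose minors converge in $L^r$. No relation between $p$ and $r$ is needed.

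Unlike [KM14], our argument is specific to two-dimensional mid-surfaces. On a surface, a map without area reduces locally to a scalar function, for which convexity is available. We do not know whether the theorems extend to mid-surfaces of higher dimension.

**Modeling issues.** Some control on the spatial dependence of $W$ is to be expected, since even convex scalar integrands with non-standard growth can have a Lavrentiev gap [Zhi95]. Conditions (W4) and (W5) enter only through (3.1), and may be replaced by it. The convexity of $\mathcal K$ allows transitions between different states at finite cost. Theorem 2.2 needs no such assumption; for example, it preserves the nonconvex constraint $\operatorname{Jac}F\le1$.

We have treated traction problems. Prescribed boundary displacements are not covered, because our approximations rescale the configuration by a factor slightly smaller than one.

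## Appendix A. Properties of the envelope

*Proof of Proposition 3.1.* The states of finite energy form a nonempty open convex set, and $\xi\mapsto\xi^T\xi$ is convex for the order of quadratic forms. Hence $\mathcal O$ is open, convex and contains $0$. The function $U$ is monotone by definition, and upper-semicontinuous by (W3). In particular, it is bounded on compact subsets of $\mathcal O$.

Let $q=(\xi\,|\,r)$ have finite energy, and write $\xi=\iota\,(\xi^T\xi)^{1/2}$ with $\iota$ a linear isometry. Replace $\xi$ by $\iota\,(\xi^T\xi+\varepsilon\operatorname{Id})^{1/2}$, rescaling $r$ in the incompressible case. Letting $\varepsilon\to0$ shows that $U\le W_0$. The lower bound on $QW_0$ holds because $1+\alpha|\xi|^2$ is a convex minorant of $W_0$.

For $\xi\in\mathcal O$ define, fiberwise,
$$Z(\xi)=\inf\Big\{\frac1{|\mathbb D|}\int_{\mathbb D}U(\xi+d\varphi):\ \varphi\in C_c^\infty(\operatorname{int}\mathbb D;\mathbb R^3),\ \xi+d\varphi\in\mathcal O\text{ everywhere}\Big\},$$
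and put $Z=\infty$ elsewhere. The usual covering argument shows that $Z$ does not depend on the choice of linear coordinates. It is upper-semicontinuous on the bundle, and $Z\le U$. It is also monotone: if $\xi\preceq\eta$, then $\xi=L\eta$ for a linear contraction $L$ of $\mathbb R^3$, and we may apply $L$ to the test maps.

Let $G$ be smooth with $dG\in\mathcal O$. At an interior Lebesgue point $x$ of $Z(dG)$, choose $\varphi$ nearly optimal for $dG(x)$, and add $r\varphi((\cdot-x)/r)$ to $G$. For small $r$ the differential stays in $\mathcal O$. By upper-semicontinuity, the new mean of $U$ on $D(x,r)$ exceeds the mean of $Z(dG)$ by arbitrarily little. Vitali's theorem then gives a map $G'$, uniformly close to $G$ and equal to it near the boundary, with $dG'\in\mathcal O$ and
$$\int U(dG')\le\int Z(dG)+\varepsilon. \tag{A.1}$$

Applied in a single fiber, (A.1) shows that $Z$ satisfies the quasiconvexity inequality for test maps that stay in $\mathcal O$. Smoothed and truncated laminates along a rank-one segment in $\mathcal O$ are such test maps. Hence $Z$ is rank-one convex, and therefore continuous, on $\mathcal O$.

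Let $\hat Z(\xi)=\sup_{0<t<1}Z(t\xi)$. This function is Borel, monotone and rank-one convex. It equals $Z$ on $\mathcal O$ and is infinite outside $\overline{\mathcal O}$. On $\overline{\mathcal O}$ it is a supremum of continuous functions, so it is lower-semicontinuous. It is also quasiconvex. Indeed, if $\int\hat Z(\xi+d\varphi)<\infty$, then $t(\xi+d\varphi)\in\mathcal O$ everywhere for $t<1$, and the inequality for $Z$ applies. As $\hat Z\le W_0$, we conclude that $\hat Z\le QW_0$.

Conversely, let $V\le W_0$ be lower-semicontinuous, rank-one convex and quasiconvex. Suppose that $\eta^T\eta-\xi^T\xi=a\otimes a+b\otimes b$. If $n$ is a unit vector normal to the range of $\xi$, then $\xi$ is the midpoint of $\xi\pm n\otimes a$, and both of these maps induce the metric $\xi^T\xi+a\otimes a$. Repeating this with $b$ gives $V(\xi)\le W_0(\eta)$. Thus $V\le U$. Quasiconvexity then gives $V\le Z$, and lower-semicontinuity gives $V\le\hat Z$.

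Hence $QW_0=\hat Z$. This proves parts 1 and 2, and part 3 is (A.1). ∎
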